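# A short proof that a lattice coarsening model attains its scaling rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichenberg proved that the backward fast diffusion equation on $\mathbb Z$, in which particles of zero mass are deleted, has solutions that coarsen at the rate predicted by scaling. We give a short, self-contained proof that treats all exponents $\beta\in(-\infty,0)\cup(0,1]$ together. A maximum principle for the sum of two neighbouring masses reduces the analysis to two scalar differential inequalities. The proof also gives a lower bound for every neighbouring pair and, when $\beta=1$, every exponential rate in $(0,2)$.

## 1. The model and the result

Fix $\beta\in(-\infty,0)\cup(0,1]$, and put
$$G(r)=\operatorname{sgn}(\beta)\,r^\beta\quad(r>0),\qquad G(0)=0 .$$
The function $G$ is increasing on $(0,\infty)$, and $G'\ge|\beta|$ on $(0,1]$.

A *configuration* is a bounded sequence $x=(x_k)_{k\in\mathbb Z}$ of nonnegative masses. Particle $k$ is *living* if $x_k>0$. Our configurations will have infinitely many living particles in both directions. We write $k^-$ and $k^+$ for the nearest living particles to the left and right of $k$. The coarsening equation is
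$$\dot x_k=A_k(x):=\begin{cases}2G(x_k)-G(x_{k^-})-G(x_{k^+}),&x_k>0,\\ 0,&x_k=0.\end{cases}\tag{1}$$
In the notation of [E], $G=-F_\beta$ and $A(x)=\Delta_\sigma F_\beta(x)$.

As in [HNV, E], a *solution* is a family of configurations $x(t)$, $t\ge0$, such that each $x_k$ is continuous, each $G(x_k)$ is locally integrable on $[0,\infty)$, and
$$x_k(t)=x_k(0)+\int_0^tA_k(x(\tau))\,d\tau .\tag{2}$$

Let $\langle x\rangle_N$ be the average mass of the first $N$ living particles on each side of $0$, together with particle $0$ if it is living. Put $\langle x\rangle^-=\liminf_{N\to\infty}\langle x\rangle_N$.

**Theorem.** *If $\beta<1$, let $R(t)=(1+t)^{1/(1-\beta)}$. If $\beta=1$, choose any $\lambda\in(0,2)$ and let $R(t)=e^{\lambda t}$. Then (1) has a solution such that, for all $t\ge0$,*
$$\|x(t)\|_\infty\le C\,R(t),\qquad x_k(t)+x_{k^+}(t)\ge 2c\,R(t)\quad\text{for every living }k .\tag{3}$$
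*In particular, $\langle x(t)\rangle^-\ge c\,R(t)$. The constants $c,C>0$ depend only on $\beta$ and, if $\beta=1$, on the chosen $\lambda$.*

### Previous results

Helmers, Niethammer and Velázquez [HNV] studied (1) for $\beta<0$. They proved existence under a density condition on the data, non-uniqueness, and an upper coarsening estimate. For $\beta=1$, Lazar and Pemantle [LP] showed that Poisson configurations are invariant up to dilation by $e^{2t}$. Their masses are unbounded, so they do not satisfy the upper bound in (3).

The best previous result for bounded data is the main theorem of Eichenberg [E, Theorem 2.2]. For $\beta<1$ it gives a solution with
$$\langle x(t)\rangle^-\gtrsim t^{1/(1-\beta)},\qquad \|x(t)\|_\infty\lesssim t^{1/(1-\beta)} .$$
For $\beta=1$ it gives the same bounds with $e^{\lambda t}$, for some $\lambda\in(0,2]$. The power-law upper bound is to be read away from $t=0$, say for $t\ge1$, since the initial data are nonzero.

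The only proof of that theorem I know of is the one in [E]. It runs time backwards, inserts particles so that all long local averages are nearly equal, and then shows that the configuration becomes nearly constant in a uniform time. This requires:

- an existence theory for singular initial data, which uses estimates from [HNV];
- separate positivity arguments for $\beta<0$, $0<\beta<1$ and $\beta=1$;
- discrete Nash–Aronson estimates for equations with time-dependent coefficients.

### What is new

The theorem above contains [E, Theorem 2.2] in full, and the main contribution is its proof. We keep Eichenberg's scheme of building solutions backwards through geometric scales and passing to a limit. Time reversal with insertion of particles also appears in [LP].

The new point is that the configuration need not become nearly constant. We insert one tiny particle between any two neighbours that are both large, and then apply the usual maximum principle to *sums of two neighbours*. This replaces all three ingredients listed above. The only outside tools are existence for finite systems of ODEs, the Arzelà–Ascoli theorem and dominated convergence.

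The pair bound in (3) and the free choice of $\lambda\in(0,2)$ strengthen the statement in [E]. We do not treat the separate result on nearly constant initial data, [E, Corollary 2.4].

## 2. The time-reversed equation

Fix $a\in(0,1/3)$, for example $a=1/4$, and put
$$T=\frac{a}{2|\beta|(1-3a)} .$$
When all particles are living, the time reversal of (1) is
$$u_k'=G(u_{k-1})-2G(u_k)+G(u_{k+1}).\tag{4}$$

**Lemma.** *There is a positive function $h$ on $(0,T]$, depending only on $\beta$ and $a$, such that $h^\beta$ is integrable and the following holds. Let $u(0)$ be a strictly positive periodic sequence satisfying*
$$u_k\le1,\qquad a\le u_k+u_{k+1}\le1+a\qquad(k\in\mathbb Z).\tag{5}$$
*Then (4) has a strictly positive solution $u(s)$, $0\le s\le T$, with this initial value. It is periodic in $k$, satisfies (5) at all times, and*
$$u_k(s)\ge h(s)\quad(0<s\le T),\qquad u_k(T)\le1-a .$$

**Proof.** For positive sequences of a fixed period, (4) is a finite system of smooth ODEs. Consider its maximal positive solution.

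*The bounds (5) persist.* The maximum of finitely many $C^1$ functions is nonincreasing if, at each time, every function attaining it has derivative at most $0$. The corresponding statement holds for the minimum.

At an index where $u_k$ is maximal, (4) gives $u_k'\le0$. So the bound $u_k\le1$ persists. The pair sums $p_k=u_k+u_{k+1}$ satisfy
$$p_k'=\bigl[G(u_{k+2})-G(u_k)\bigr]+\bigl[G(u_{k-1})-G(u_{k+1})\bigr].$$
Since $G$ is increasing, the two brackets have the signs of
$$u_{k+2}-u_k=p_{k+1}-p_k\qquad\text{and}\qquad u_{k-1}-u_{k+1}=p_{k-1}-p_k ,$$
respectively. Hence $\max_kp_k$ is nonincreasing and $\min_kp_k$ is nondecreasing. Thus (5) holds as long as the solution exists.

*Small masses grow.* If $u_k\le a/3$, then by (5) both neighbours have mass at least $2a/3\ge2u_k$. Therefore
$$u_k'\ge2G(2a/3)-2G(u_k)\ge\begin{cases}2(2^\beta-1)(a/3)^\beta,&\beta>0,\\ 2(1-2^\beta)\,u_k^\beta,&\beta<0.\end{cases}$$
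Put $m=\max\{1,1-\beta\}$. In both cases there is $b=b(\beta,a)>0$ such that $(u_k^m)'\ge b$ whenever $u_k\le a/3$. It follows that
$$u_k(s)\ge\min\bigl\{a/3,\ (u_k(0)^m+bs)^{1/m}\bigr\}.$$
So the solution stays in a compact set of positive sequences and exists for all $s\ge0$. We may take
$$h(s)=\min\{a/3,\ (bs)^{1/m}\}.$$
The function $h^\beta$ is integrable on $(0,T]$ because $\beta/m>-1$.

*Large masses shrink.* If $u_k\ge1-a$, then by (5) both neighbours have mass at most $2a$. Since $G'\ge|\beta|$ on $(0,1]$,
$$u_k'\le2G(2a)-2G(1-a)\le-2|\beta|(1-3a)=-a/T .$$
As $u_k(0)\le1$, we have $u_k\le1-a$ at some time in $[0,T]$. The same inequality prevents $u_k$ from rising above $1-a$ afterwards. ∎

## 3. Proof of the theorem

Define mass scales $M_j=(1-a)^{-j}$ for $j\ge0$, and define times and intervals by
$$t_0=0,\qquad t_j=t_{j-1}+TM_j^{1-\beta},\qquad I_j=[t_{j-1},t_j)\qquad(j\ge1).$$
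Since $t_j\ge jT$, the intervals $I_j$ partition $[0,\infty)$.

### Step 1. Construction backwards from time $t_n$

Fix $n\ge1$. At time $t_n$, take a two-sided infinite row of particles, all of mass $M_n$. For $j=n,n-1,\dots,1$ we pass from time $t_j$ to time $t_{j-1}$, maintaining the following property, which holds for $j=n$.

> $(\mathrm P_j)$ The row at time $t_j$ is periodic, its masses lie in $(0,M_j]$, and any two neighbours have total mass at least $aM_j$.

Given such a row, **insert one particle of mass $a/n$ between any two neighbours that both have mass at least $aM_j$.**

The new row is periodic, with masses in $(0,M_j]$. Every neighbouring pair now has a member of mass at most $aM_j$, so its total is at most $(1+a)M_j$. Every neighbouring pair is either an old pair or has a member of mass at least $aM_j$, so its total is at least $aM_j$.

The new row, numbered consecutively and divided by $M_j$, therefore satisfies (5). Let $u$ be the solution given by the lemma, and let the masses of the row be
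$$M_j\,u\bigl(M_j^{\beta-1}(t_j-t)\bigr),\qquad t\in I_j .$$
These masses solve (1) on $I_j$, because $G(Mr)=M^\beta G(r)$. At time $t_{j-1}$ they are at most $(1-a)M_j=M_{j-1}$, and their pair sums are at least $aM_j\ge aM_{j-1}$. This is $(\mathrm P_{j-1})$.

On reaching time $0$, label all the particles by $\mathbb Z$, from left to right. For $0\le t<t_n$, let $x^n_k(t)$ be the mass of particle $k$, where a particle inserted at time $t_j$ is given mass $0$ for $t\ge t_j$. Put
$$h_j(t)=M_j\,h\bigl(M_j^{\beta-1}(t_j-t)\bigr)>0\qquad(t\in I_j).$$
For $j\le n$, the following hold on $I_j$.

**(i)** For each $k$, either $x^n_k\equiv0$, or $h_j\le x^n_k\le M_j$ throughout $I_j$.

**(ii)** Any $2^{j-1}$ consecutive labels include a living particle.

**(iii)** Any two neighbouring living particles have total mass at least $aM_j$.

Properties (i) and (iii) come from the lemma. For (ii), all particles are living on $I_1$. At most one particle was inserted in each gap at time $t_j$, so the largest distance between living neighbours at most doubles from $I_j$ to $I_{j+1}$.

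Finally, $x^n$ solves (1) on each $I_j$ with $j\le n$. Each $x^n_k$ is continuous except for at most one jump, from $a/n$ to $0$. Hence
$$\Bigl|x^n_k(t)-x^n_k(0)-\int_0^tA_k(x^n(\tau))\,d\tau\Bigr|\le\frac an\qquad(0\le t<t_n).\tag{6}$$

### Step 2. The limit $n\to\infty$

The function $g_j=M_j^\beta+h_j^\beta$ is integrable on $I_j$ and does not depend on $n$. By (i),
$$|G(x^n_k)|\le g_j,\qquad|\dot x^n_k|=|A_k(x^n)|\le4g_j\qquad\text{on }I_j .\tag{7}$$
So on $I_j$ the functions $x^n_k$, $n\ge j$, are uniformly bounded and have a common modulus of continuity. By Arzelà–Ascoli and a diagonal argument, we may pass to a subsequence along which $x^n_k$ converges to a limit $x_k$, uniformly on $I_j$, for every $j$ and $k$.

Fix $j$. Since $h_j$ is positive and independent of $n$, convergence forces each $k$ to satisfy the same alternative in (i) for all large $n$. The limit satisfies that alternative too. Thus, in any finite set of labels, $x^n$ and $x$ have the same living particles on $I_j$ once $n$ is large. By (ii), the living neighbours $k^\pm$ of a given $k$ also agree for large $n$.

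It follows that $x$ satisfies (i)–(iii). Since $G$ is continuous on $(0,\infty)$, it also follows that $A_k(x^n(t))\to A_k(x(t))$ for every $t\in I_j$.

By (7) and dominated convergence, (6) gives (2) in the limit. In particular each $x_k$ is continuous. Also $|G(x_k)|\le g_j$ on $I_j$, so $G(x_k)$ is locally integrable. Hence $x$ is a solution of (1), and for $t\in I_j$,
$$\|x(t)\|_\infty\le M_j,\qquad x_k(t)+x_{k^+}(t)\ge aM_j\quad\text{for every living }k .\tag{8}$$

### Step 3. The rate

Suppose $\beta<1$. Take $a=1/4$ and put $\rho=(1-a)^{\beta-1}>1$. Then $M_j^{1-\beta}=\rho^j$ and $t_j=T(\rho+\dots+\rho^j)$. For $t\in I_j$ this gives
$$\min\{1,T\}\,\rho^{j-1}\le1+t\le\Bigl(1+\frac{T\rho}{\rho-1}\Bigr)\rho^j .$$
So $M_j/R(t)$ lies between two positive constants depending only on $\beta$.

Suppose $\beta=1$. Then $t_j=jT$. The quantity
$$\frac{-\log(1-a)}{T}=2(1-3a)\,\frac{-\log(1-a)}{a}$$
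is continuous in $a\in(0,1/3)$. It tends to $2$ as $a\to0$ and to $0$ as $a\to1/3$, so we can choose $a$ to make it equal to $\lambda$. Then $M_j=e^{\lambda t_j}$, and $1\le M_j/R(t)\le(1-a)^{-1}$ for $t\in I_j$.

In both cases (8) gives (3).

The average $\langle x(t)\rangle_N$ is taken over $2N$ or $2N+1$ consecutive living particles, and these contain $N$ disjoint neighbouring pairs. Therefore
$$\langle x(t)\rangle_N\ge\frac{2N}{2N+1}\,c\,R(t).$$
Letting $N\to\infty$ gives $\langle x(t)\rangle^-\ge c\,R(t)$. ∎
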